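\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amscd,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\diag}{diag}

\title[Quantum lens spaces and Toeplitz extensions]{Quantum lens spaces and Toeplitz extensions \\ from weighted circle actions}
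\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $K$-theory and $K$-homology of the quantum lens spaces $L_q(dlk;k,l)$ were determined by Arici, Kaad and Landi by means of Pimsner algebras. We give a short proof of their theorem, starting from the defining relations. Moving one representation of the quantum $3$-sphere along the weighted circle action exhibits the lens space algebra as $l$ copies of $C(\TT)\otimes\sK$ with one isometry adjoined. The cokernel of this isometry has dimension $d$ in each copy, and this determines all four groups.
\end{abstract}

\maketitle
\tableofcontents
\parskip 1ex

\section{Introduction}

In this paper we reduce the $K$-theory and the $K$-homology of a family of quantum lens spaces to the index of a power of the unilateral shift.

The spaces $L_q(dlk;k,l)$ are quotients of the quantum $3$-sphere by a cyclic group of order $dlk$, acting with coprime weights $k$ and $l$. Their four groups were computed by Arici, Kaad and Landi \cite[Thm.~7.9]{AKL}. That proof builds a quantum principal circle bundle over a quantum weighted projective line and identifies the total space with a Pimsner algebra. The Euler class in the resulting Gysin sequence is then evaluated through twisted Fredholm modules, trace computations and a $q$-binomial identity.

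The proof given here has three steps. In \S\ref{ss:comp} we represent the lens space algebra faithfully by operator valued functions on a circle. In \S\ref{ss:toep} we find the image: it is generated by an ideal $(C(\TT)\otimes\sK)^{\oplus l}$ and by an isometry which shifts the standard basis by $dl$ places. In \S\ref{s:kk} we observe that the first $dl$ positive integers contain $d$ members of each residue class modulo $l$. This count is the index map, and the theorem follows. The representation is chosen so that the cyclic group is absorbed in the coordinate of the circle, and the answer is visible in the standard basis.

The argument uses only basic $C^*$-algebra theory and the six term exact sequences of an extension. No structure theorem for quantum spheres or weighted projective lines is assumed. It covers both $C^*$-completions considered in \cite{AKL}, the universal one and the fixed point algebra. In \S\ref{s:gysin}, which the computation does not need, the same model recovers the Pimsner algebra and the matrix of its line bundle.

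The closest alternative proof goes through graph algebras. Quantum lens spaces with weights prime to the order of the group were identified with graph algebras by Hong and Szyma\'nski \cite{HS03}. Brzezi\'nski and Szyma\'nski \cite{BS} treated arbitrary weights, and their graph was corrected by Gotfredsen and Zegers \cite{GZ}; the correction is needed here when $k>1$. This route is more general than ours. It requires the graph model of the sphere \cite{HS02}, a theorem of Crisp \cite{Cr} to pass to a corner of a skew product, an analysis of paths in that skew product, and the $K$-theory of graph algebras. An extension with the same ideal as ours appears in \cite[Cor.~2.3]{BS} as a consequence of the graph description. Our contribution is to obtain the extension and its index map directly from the relations.

Several ingredients are borrowed. For the sphere itself, the representation and the extension go back to Woronowicz \cite{Wor} and to Vaksman and Soibelman \cite{VS}. The splitting of the Hilbert space into residue classes is due to Brzezi\'nski and Fairfax \cite[Prop.~2.4]{BF}, and Lemma~\ref{l:spec} is a compressed form of the spectral argument in \cite[Prop.~2.2]{BF}. Faithfulness is proved by the usual gauge-invariant uniqueness argument, as in \cite{Ex}. For $k=d=1$, Sheu \cite{Sh} gave a concrete groupoid model and identified the line bundles. Extensions of the same kind were used in \cite{Br} to compute the $K$-theory of quantum real weighted projective spaces.

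\section{Quantum lens spaces}

Throughout, $q\in(0,1)$, the integers $k,l,d$ belong to $\nn=\{1,2,\ldots\}$, the weights $k$ and $l$ are coprime, and $N:=dlk$. We write $\TT$ for the unit circle, $t$ for its coordinate function, and $G\subseteq\TT$ for the group of $N$-th roots of unity. Integrals refer to normalized Haar measure.

\subsection{Coordinate algebras}

The unital $*$-algebra $\cO(S^3_q)$ has generators $z_0,z_1$ and, with $b:=z_1z_1^*$, relations
\[
\begin{gathered}
z_0z_1=qz_1z_0\,,\qquad z_0z_1^*=qz_1^*z_0\,,\qquad z_1^*z_1=b\,,\\
z_0z_0^*=1-b\,,\qquad z_0^*z_0=1-q^{-2}b\,.
\end{gathered}
\]
Its enveloping $C^*$-algebra is $C(S^3_q)$. By induction on $n\in\nn$,
\begin{equation}\label{e:pow}
b\,z_0^n=q^{-2n}z_0^n\,b\,,\qquad (z_0^*)^nz_0^n=\prod_{i=1}^n(1-q^{-2i}b)\,.
\end{equation}
The torus $\TT^2$ acts by $\gamma_{\lambda,\mu}(z_0)=\lambda z_0$ and $\gamma_{\lambda,\mu}(z_1)=\mu z_1$. The \emph{weighted circle action} is $\sigma_w:=\gamma_{w^k,w^l}$, for $w\in\TT$.

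\begin{dfn}
The coordinate algebra $\sA:=\cO(L_q(dlk;k,l))$ consists of the elements of $\cO(S^3_q)$ fixed by $\sigma_w$ for all $w\in G$. Its universal enveloping $C^*$-algebra is denoted by $A:=C(L_q(dlk;k,l))$.
\end{dfn}

Write $z^{[m]}:=z^m$ for $m\geq0$ and $z^{[m]}:=(z^*)^{-m}$ for $m<0$. Reordering words with the relations shows that $\cO(S^3_q)$ is spanned by the monomials
\[
y_{m,j,h}:=z_0^{[m]}z_1^{[j]}b^h\,,\qquad m,j\in\zz\,,\quad h\geq0\,.
\]
Since $\sigma_w(y_{m,j,h})=w^{km+lj}y_{m,j,h}$, averaging over $G$ shows that $\sA$ is spanned by those with $N\mid km+lj$. We call these the \emph{invariant monomials}. For an invariant monomial,
\begin{equation}\label{e:div}
l\mid m\,,\qquad\text{and}\qquad dl\mid m\ \text{ if } j=0\,.
\end{equation}
The first assertion uses that $k$ and $l$ are coprime.

\subsection{$C^*$-completions}\label{ss:comp}

The norm on $A$ is controlled by the spectrum of the element $b\in\sA$. Put $X:=\{0\}\cup\{q^{2n}\mid n\in\nn\}$.

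\begin{lemma}\label{l:spec}
In every unital $*$-representation of $\sA$ by bounded operators, $\spec(b)\subseteq X$.
\end{lemma}

\begin{proof}
Let $x:=z_0^{dl}\in\sA$ and $c:=q^{-2dl}>1$. By \eqref{e:pow}, $bx=cxb$ and $x^*x=f(b)$ for a polynomial $f$ whose roots lie in $X$. Polynomial approximation gives $g(b)x=xg(cb)$ for every continuous function $g$ on $\mathbb R$. Taking for $g$ the distance to $\spec(b)$, we get
\[
f(b)\,g(cb)=x^*g(b)\,x=0\,.
\]
Thus for each $\lambda\in\spec(b)$, either $f(\lambda)=0$ or $c\lambda\in\spec(b)$. If $\lambda\neq0$, the sequence $\lambda,c\lambda,c^2\lambda,\ldots$ is unbounded, so one of its terms is a root of $f$. Hence $\lambda\in X$.
\end{proof}

For each invariant monomial $y$, the element $y^*y$ is a polynomial in $b$. The lemma therefore also shows that the universal seminorm defining $A$ is finite.

Let $H:=\ell^2(\nn)$, with orthonormal basis $e_1,e_2,\ldots$ The formulas
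\[
\rho(z_0^*)e_n=\sqrt{1-q^{2n}}\;e_{n+1}\,,\qquad \rho(z_1)e_n=q^ne_n
\]
respect the relations, and so define a representation $\rho$ of $\cO(S^3_q)$. For $a\in\sA$ the operator $\rho(\sigma_w(a))$ depends only on $w^N$. We obtain a $*$-homomorphism
\[
\pi:A\to C(\TT,\sL(H))\,,\qquad \pi(a)(w^N):=\rho(\sigma_w(a))\quad\text{for } a\in\sA\,.
\]
On invariant monomials it is given by
\begin{equation}\label{e:pi}
\pi(y_{m,j,h})=t^{(km+lj)/N}\,\rho(y_{m,j,h})\,,
\end{equation}
where $\rho(y_{m,j,h})$ sends $e_n$ to a nonzero multiple of $e_{n-m}$ if $n>m$, and to zero otherwise.

\begin{prop}\label{p:faith}
The map $\pi$ is injective. Moreover, the inclusion $\sA\subseteq\cO(S^3_q)$ induces an isomorphism of $A$ onto the fixed point algebra $C(S^3_q)^G$.
\end{prop}

\begin{proof}
The action $\gamma$ preserves $\sA$ and extends to a strongly continuous action on $A$. Averaging over $\TT^2$ gives a faithful positive map $\Phi:A\to A$. It fixes the powers of $b$ and kills the invariant monomials with $(m,j)\neq(0,0)$, so it takes values in $C^*(1,b)$. On this subalgebra $\pi$ is injective, because $\spec(b)\subseteq X=\spec(\pi(b))$ by Lemma~\ref{l:spec}.

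With $\diag$ denoting the diagonal part of an operator on $H$, we have
\[
\pi(\Phi(a))=\diag\int_\TT\pi(a)(t)\,\mathrm dt\qquad\text{for all }a\in A\,.
\]
It suffices to check this on invariant monomials, using \eqref{e:pi}: the diagonal vanishes if $m\neq0$, and the integral vanishes if $m=0$ and $j\neq0$. Now $\pi(a)=0$ implies $\pi(\Phi(a^*a))=0$, hence $\Phi(a^*a)=0$, hence $a=0$.

Each $\rho\circ\sigma_w$ is a representation of the sphere. Thus, for $a\in\sA$,
\[
\|a\|_A=\|\pi(a)\|\leq\|a\|_{C(S^3_q)}\leq\|a\|_A\,.
\]
Since $\sA$ is dense in $C(S^3_q)^G$, by averaging over $G$, the second claim follows.
\end{proof}

From now on we identify $A$ with $\pi(A)$.

\subsection{Lens spaces as Toeplitz extensions}\label{ss:toep}

For $s=1,\ldots,l$, let $H_s\subseteq H$ be the closed span of the $e_n$ with $n\equiv s \pmod l$. Let $S:e_n\mapsto e_{n+1}$ be the unilateral shift, and let $p_n$ be the projection onto $\cc e_n$. With $\sK$ denoting compact operators, define
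\[
\sK_l:=\bigoplus_{s=1}^l\sK(H_s)\,,\qquad J:=C(\TT,\sK_l)\,,\qquad V:=t^{-1}S^{dl}\,.
\]
The isometry $V$ and its adjoint multiply $J$ into itself, and
\begin{equation}\label{e:def}
1-VV^*=p_1+\cdots+p_{dl}\in J\,.
\end{equation}

\begin{prop}\label{p:ext}
The $C^*$-algebra $A$ is generated by $J$ and $V$. There is an exact sequence
\begin{equation}\label{e:ext}
0\longrightarrow J\longrightarrow A\longrightarrow C(\TT)\longrightarrow0
\end{equation}
in which $V$ is mapped to the standard unitary generator $u$ of $C(\TT)$.
\end{prop}

\begin{proof}
Consider an invariant monomial $y_{m,j,h}$. By \eqref{e:div} the operator $\rho(y_{m,j,h})$ preserves each $H_s$. If $j\neq0$ or $h>0$ it is compact, so the monomial lies in $J$. Otherwise, again by \eqref{e:div}, the monomial is a power of $z_0^{dl}$ or of its adjoint. Since the weights of $\rho(z_0^*)$ tend to $1$,
\begin{equation}\label{e:V}
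(z_0^*)^{dl}-V=t^{-1}\big(\rho(z_0^*)^{dl}-S^{dl}\big)\in J\,.
\end{equation}
Hence $A\subseteq C^*(J,V)$.

Conversely, each $p_n$ lies in $A$, being the spectral projection of $b$ at the isolated point $q^{2n}$. Given $r\in\zz$ and $n,n'\in\nn$ with $n\equiv n'\pmod l$, put
\[
m:=n-n'\,,\qquad j:=(rN-km)/l\in\zz\,.
\]
By \eqref{e:pi}, the element $y_{m,j,0}\,p_n\in A$ is a nonzero multiple of $t^r$ times the matrix unit $e_n\mapsto e_{n'}$. These elements span a dense subspace of $J$. So $J\subseteq A$, and then $V\in A$ by \eqref{e:V}.

The quotient $A/J$ is nonzero, as $1\notin J$, and by \eqref{e:def} it is generated by the unitary $V+J$. Rotations of the variable $t$ preserve $J$ and multiply $V$ by arbitrary scalars of modulus one. The spectrum of $V+J$ is therefore all of $\TT$.
\end{proof}

\section{$KK$-theory of quantum lens spaces}\label{s:kk}

We now read off the groups from \eqref{e:ext}. Let $\iota:\zz\to\zz^l$ be the map $n\mapsto(n,\ldots,n)$. Its transpose $\iota^t:\zz^l\to\zz$ is the sum of the coordinates.

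\subsection{Six term exact sequences}

We use the following standard facts, see \cite[\S8.3, \S9.3, Thm.~19.5.7]{Bl}. An extension $0\to I\to D\to Q\to0$ of separable $C^*$-algebras with $Q$ nuclear has six term exact sequences in $K$-theory and in $K$-homology. In both, the boundary maps are, up to sign, Kasparov products with one class in $KK^1(Q,I)$. By associativity of the product, the boundary maps in $K$-homology are thus adjoint, up to sign, to those in $K$-theory under the index pairings. Finally, if a unitary of $Q$ lifts to an isometry $v\in D$, the index map sends its class to $-[1-vv^*]\in K_0(I)$.

The groups $K_0(C(\TT))$ and $K_1(C(\TT))$ are freely generated by $[1]$ and $[u]$, and the index pairing identifies $K^i(C(\TT))$ with the dual of $K_i(C(\TT))$. By stability and additivity the same duality holds for $J=\bigoplus_sC(\TT)\otimes\sK(H_s)$. The groups $K_0(J)$ and $K_1(J)$ are both $\zz^l$, with respective bases
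\[
[p_s]\qquad\text{and}\qquad[1-p_s+tp_s]\,,\qquad s=1,\ldots,l\,.
\]

\begin{lemma}\label{l:ind}
For the extension \eqref{e:ext}, the exponential map $K_0(C(\TT))\to K_1(J)$ is zero, and the index map $K_1(C(\TT))\to K_0(J)$ is $-d\iota$.
\end{lemma}

\begin{proof}
The unit of $C(\TT)$ lifts to the unit of $A$, which gives the first claim. The unitary $u$ lifts to the isometry $V$. By \eqref{e:def}, the projection $1-VV^*$ is constant in $t$ and has rank $d$ on each $H_s$. This gives the second.
\end{proof}

\subsection{Computing the groups}

To state the result in the form of \cite{AKL}, let $M=(M_{sr})_{s,r=0}^l$ be the integer matrix with $M_{sr}=1$ if $s=r$ or $r=0$, and $M_{sr}=0$ otherwise.

\begin{theorem}[{\cite[Thm.~7.9]{AKL}}]\label{t:main}
For all coprime $k,l\in\nn$ and all $d\in\nn$, the $C^*$-algebra $A=C(L_q(dlk;k,l))\simeq C(S^3_q)^G$ satisfies
\begin{align*}
K_0(A)&\simeq\Coker(1-M^d)\simeq\zz\oplus\big(\zz^l/\Img(d\iota)\big)\,,\\
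K_1(A)&\simeq\Ker(1-M^d)\simeq\zz^l\,,\\
K^0(A)&\simeq\Ker(1-(M^t)^d)\simeq\zz\oplus\Ker(\iota^t)\,,\\
K^1(A)&\simeq\Coker(1-(M^t)^d)\simeq\zz/d\zz\oplus\zz^l\,.
\end{align*}
The group $K_0(A)$ is generated by $[1],[p_1],\ldots,[p_l]$, subject to the single relation $d([p_1]+\cdots+[p_l])=0$. The classes $[1-p_s+tp_s]$, $s=1,\ldots,l$, form a basis of $K_1(A)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:ind} and duality, the two six term sequences of \eqref{e:ext} are
\begin{gather*}
0\longrightarrow\zz^l\longrightarrow K_1(A)\longrightarrow\zz\xrightarrow{\ -d\iota\ }\zz^l\longrightarrow K_0(A)\longrightarrow\zz\longrightarrow0\,,\\
0\longrightarrow\zz\longrightarrow K^0(A)\longrightarrow\zz^l\xrightarrow{\ \pm d\iota^t\ }\zz\longrightarrow K^1(A)\longrightarrow\zz^l\longrightarrow0\,.
\end{gather*}
As $d\iota$ is injective, $K_1(A)\simeq K_1(J)=\zz^l$. The other three groups sit in short exact sequences with quotients $\zz$, $\Ker(\iota^t)$ and $\zz^l$, and with subgroups $\zz^l/\Img(d\iota)$, $\zz$ and $\zz/d\zz$, respectively. The quotients are free, so the sequences split; for $K_0(A)$ the class $[1]$ provides the splitting. This gives the groups on the right and the stated generators.

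For the groups in the middle, write $M=1+R$ on $\zz\oplus\zz^l$, so that
\[
R(n,\mathbf n)=(0,\iota(n))\,,\qquad R^t(n,\mathbf n)=(\iota^t(\mathbf n),0)\,.
\]
Since $R^2=0$, we have $1-M^d=-dR$ and $1-(M^t)^d=-dR^t$. The kernels and cokernels of these two maps are the groups just found.
\end{proof}

\section{Relation with Gysin sequences}\label{s:gysin}

The proof of Theorem~\ref{t:main} is complete. In \cite{AKL} the matrix $M$ arises from a line bundle over the quantum weighted projective line, and we now check that this description is also visible in the model.

Let $\cO(W_q(k,l))$ be the algebra of elements of $\cO(S^3_q)$ fixed by all $\sigma_w$, and let $B$ be its closure in $C(S^3_q)$. This is also its enveloping $C^*$-algebra. Indeed, the arguments of \S\ref{ss:comp} apply to it with $x=z_0^l(z_1^*)^k$ and $c=q^{-2l}$, since $x^*x=b^k\prod_{i=1}^l(1-q^{-2i}b)$. The line bundle $E$ is the closure of $(z_1^*)^kB+(z_0^*)^lB$ in $C(S^3_q)$. It is a $B$-bimodule with inner product $\langle\xi,\eta\rangle=\xi^*\eta$.

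By Proposition~\ref{p:ext}, $A$ is the closed span of $J$ and of the powers of $V$ and $V^*$. The action $\sigma_w$ rotates $t$ by $w^N$. Taking Fourier coefficients in $t$, we find that the fixed point algebra and the spectral subspace of $t^{-1}$ are
\begin{equation}\label{e:spsub}
B=\cc1+\sK_l\,,\qquad A_{(1)}=t^{-1}\big(\cc S^{dl}+\sK_l\big)\,.
\end{equation}
In particular $K_0(B)$ has the basis $[p_0],[p_1],\ldots,[p_l]$, where $p_0:=1$.

For $d=1$ we have $E=A_{(1)}$. To see this, note that the generators of $E$ lie in $A_{(1)}$, that $(z_1^*)^k\sK_l$ is dense in $t^{-1}\sK_l$, and that $(z_0^*)^l-V\in t^{-1}\sK_l$. Dropping the factor $t^{-1}$, we identify the Hilbert bimodule $E$ with $\cc S^l+\sK_l$.

\begin{prop}
In the basis $[p_0],\ldots,[p_l]$, tensoring with $E$ acts on $K_0(B)$ by the matrix $M$. For every $d\in\nn$, the algebra $A$ is isomorphic to the Pimsner algebra of $E^{\otimes d}$.
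\end{prop}

\begin{proof}
Tensoring with $E$ sends $[p_r]$ to the class of the right module $p_rE$. For $1\leq r\leq l$ we have $p_rE=p_r\sK_l=p_rB$. For $r=0$ we use $1=S^l(S^*)^l+p_1+\cdots+p_l$ and $(S^*)^lE=B$ to get
\[
E=S^lB\oplus p_1E\oplus\cdots\oplus p_lE\simeq B\oplus p_1B\oplus\cdots\oplus p_lB\,.
\]
These are the columns of $M$.

Multiplication identifies the interior tensor power $E^{\otimes d}$ with $\cc S^{dl}+\sK_l$, and so with $A_{(1)}$ by \eqref{e:spsub}. This bimodule is full on both sides, since $V^*V=1$ and $VV^*+\sum_{n\leq dl}(t^{-1}p_n)(t^{-1}p_n)^*=1$. It generates $A$ by Proposition~\ref{p:ext}. By \cite[Thm.~3.1]{AEE}, a $C^*$-algebra with a strongly continuous circle action that is generated by its fixed point algebra and its first spectral subspace is the crossed product by that bimodule. For a bimodule that is full on both sides, this crossed product is the Pimsner algebra \cite{Pim}.
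\end{proof}

Pimsner's exact sequences \cite{Pim} now give the Gysin sequences of \cite[\S7]{AKL}, for any separable coefficient algebra, with Euler class represented by $1-M^d$. We close by noting that neither $q$ nor $k$ occurs in the definition of $J$ and $V$. The $C^*$-algebra $C(L_q(dlk;k,l))$ itself therefore depends only on $d$ and $l$, which explains why its $K$-groups do.

\end{document}
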